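\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\def\e{{\rm e}}
\def\ii{{\rm i}}
\def\x{x_{\rm c}}
\def\ts{\tilde{\sigma}}

\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A last-step proof of the winding angle exponent relation\\ for the O($n$) model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By removing the last step of a walk, we give a short proof of the relation of
Elvey Price, de Gier, Guttmann and Lee between the winding angle distribution of
the honeycomb O($n$) model and its surface and wedge exponents. Their
off-critical identity is obtained directly, as a linear equation for a generating
function, with no parafermionic observable and no discrete contour integral. Its
coefficients give an exact formula at every length, and the exponent relation is
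the leading order of that formula. One argument covers the half-plane, all wedges
and all $n\in[-2,2]$, and it also yields the inequalities
$\gamma_1-\gamma_{11}\ge1$ and $\gamma_2(\alpha)-\gamma_{21}(\alpha)\ge1$. As in
the original work, statements about exponents are conditional on their existence
at the conjectured critical point.
\end{abstract}

\section{Introduction}
The O($n$) loop model \cite{DMNS81} is a graphical form of Stanley's $n$-vector
model \cite{S68}. On a finite set $\Omega$ of vertices of the honeycomb lattice
it has partition function
\[
C_\Omega(x)=\sum_{\gamma}x^{|\gamma|}n^{c(\gamma)},
\]
where $\gamma$ runs over collections of disjoint loops in $\Omega$, with
$|\gamma|$ vertices and $c(\gamma)$ loops. Correlation functions are obtained by
adding one self-avoiding walk (SAW), and at $n=0$ only this walk remains.

For $n\in[-2,2]$, Nienhuis \cite{N82} predicted the critical point
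$\x=1/\sqrt{2+\sqrt{2-n}}$. Duminil-Copin and Smirnov \cite{DCS12} confirmed this
for $n=0$, by summing over a domain a local relation satisfied by a parafermionic
observable. The local relation for general $n$ is due to Smirnov \cite{Sm10}.

Elvey Price, de Gier, Guttmann and Lee \cite{EGGL12} carried the method away from
$x=\x$. Assuming that the susceptibility exponents $\gamma_2(\alpha)$ and
$\gamma_{21}(\alpha)$ of a wedge of angle $\alpha$ exist, they deduced that the
distribution $P(\theta,j)$ of the winding angle at length $j$ satisfies
\begin{equation}\label{eq:main}
\sum_\theta \e^{\ii\ts\theta}P(\theta,j)\sim
const\times j^{\gamma_{21}(\alpha)-\gamma_2(\alpha)+1}
\end{equation}
for a particular $\ts=\ts(n)$, and that
$\gamma_2(\alpha)-\gamma_{21}(\alpha)\ge1$. In the half-plane, $\alpha=\pi$, the
exponents are called $\gamma_1$ and $\gamma_{11}$. Their proof uses one
observable on mid-edges and another on vertices. It establishes a massive local
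relation between the two, sums it over the domain, and then converts the
resulting direction factors into winding angles, separately on the boundary and
in the bulk.

This paper replaces those steps by one decomposition. In
Section~\ref{sec:identity} we observe that the walks which cannot be extended
have total weight zero, so that their generating function obeys the same
last-step equation as if there were no self-avoidance. That equation is the
off-critical identity. In Section~\ref{sec:winding} we read \eqref{eq:main} from
its coefficients.

The two numerical relations \eqref{eq:tau} behind the argument, and the idea of
traversing a cycle in both directions, come from \cite{DCS12,Sm10}. Two other
works on the case $n=0$ are close to ours. Klazar \cite{K11} obtained an
off-critical identity of formal power series, valid in infinite domains, by
double counting the vertex sum of \cite{DCS12}. A recent preprint
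\cite[Section~2]{OAI26} summarises the critical identity of \cite{DCS12} as
conservation of the weight $\x^{|\gamma|}\e^{3\ii W/8}$ when a walk of winding
angle $W$ is extended. Our proof takes that point of view, with loops present and
$x$ arbitrary.

\section{Off-critical identity by last-step decomposition}\label{sec:identity}
\subsection{Configurations on the honeycomb lattice}
A \emph{domain} is a set $\Omega$ of vertices together with the midpoint $a$ of
an edge having exactly one end in $\Omega$, such that no cycle in $\Omega$
surrounds $a$. Any simply connected set with a boundary mid-edge $a$ is a domain.

A \emph{walk} leaves $a$ heading into $\Omega$, passes through distinct vertices
of $\Omega$, turning left or right by $\pi/3$ at each, and stops at a mid-edge.
The \emph{empty walk} stops at once. A \emph{configuration} $\gamma$ consists of
a walk and any number of loops in $\Omega$, no two of which share a vertex. It
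occupies $|\gamma|$ vertices and has $c(\gamma)$ loops. Its \emph{winding angle}
$W(\gamma)$ is the total angle turned by the walk, left turns being positive. Its
\emph{target} is the vertex towards which the walk is heading when it stops.

Write $n=2\cos\phi$ with $\phi\in[0,\pi]$, and put
\[
\ts=\frac{3(\pi\mp\phi)}{4\pi},\qquad \frac1{\x}=\sqrt{2\pm\sqrt{2-n}}.
\]
The upper signs give the conjectured critical point and the lower signs the dense
branch. We use these values only through the fact that $\tau=\e^{\ii\ts\pi/3}$
satisfies
\begin{equation}\label{eq:tau}
\tau+\tau^{-1}=1/\x,\qquad \tau^4+\tau^{-4}=-n .
\end{equation}

\begin{definition}
The weight of a configuration is $\e^{\ii\ts W(\gamma)}x^{|\gamma|}n^{c(\gamma)}$.
In a finite domain, $\widehat G_\Omega(x)$ is the total weight of the
configurations with target in $\Omega$, and $H_\Omega(x)$ is the total weight of
those with target outside $\Omega$.
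\end{definition}

\subsection{The last step}
\begin{lemma}[Off-critical identity]\label{lem:identity}
For every finite domain and every $x$,
\begin{equation}\label{eq:identity}
H_\Omega(x)+(1-x/\x)\,\widehat G_\Omega(x)=C_\Omega(x).
\end{equation}
\end{lemma}

\begin{proof}
Call a configuration \emph{blocked} if it occupies its own target $v$. Prolonging
its walk to $v$ produces a stem from $a$ to $v$ and a cycle $L$ that meets the
stem only at $v$. Given the stem, $L$ and the other loops, there are exactly
three blocked configurations. In one, $L$ is a loop and the walk stops on the
stem just before $v$. In the other two, the walk follows the stem and then goes
round $L$, in either direction. All three occupy the same vertices.

The stem starts at $a$, so it lies outside $L$, and the interior angle of $L$ at
$v$ is $2\pi/3$. Traversed anticlockwise, the simple polygon $L$ turns through
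$2\pi$. It therefore makes six more left turns than right turns, and its turn at
$v$ is to the left. A walk that comes from the stem and goes round anticlockwise
makes the same turns, except that it turns right at $v$. It gains the phase
$\tau^4$, and likewise the clockwise walk gains $\tau^{-4}$. The three weights
thus sum to a multiple of $n+\tau^4+\tau^{-4}=0$.

Hence $\widehat G_\Omega$ is also the total weight of the configurations whose
target is an unoccupied vertex of $\Omega$. Each of these can be extended through
its target in two ways, multiplying its weight by $x\tau$ or by $x\tau^{-1}$.
Every configuration with a non-empty walk arises exactly once in this manner, and
those with the empty walk have total weight $C_\Omega$. Therefore
\[
H_\Omega+\widehat G_\Omega=C_\Omega+x(\tau+\tau^{-1})\,\widehat G_\Omega .\qedhere
\]
\end{proof}

Equation \eqref{eq:identity} is Lemma~3 of \cite{EGGL12}. Indeed $H_\Omega$
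counts the walks ending at a boundary mid-edge other than $a$, while
$\widehat G_\Omega$ counts those ending at an interior mid-edge, together with
the empty walk. The empty walk is missing from the bulk sum as printed in
\cite{EGGL12}, but setting $x=0$ shows that it is needed. After division by
$C_\Omega$ it contributes exactly $1$, so it has no effect at lengths $j\ge1$.

\section{Winding angle}\label{sec:winding}
\subsection{Generating functions in a half-plane or wedge}
From now on we take the upper signs in $\ts$ and $\x$. Let $D$ be a simply
connected lattice wedge of angle $\alpha$, with $a$ at its apex. The half-plane
is the case $\alpha=\pi$, and the shape of the sides plays no part in the proofs.
For a finite domain $\Omega\subset D$, let $G_{\theta,\Omega}(x)$ be the sum of
$x^{|\gamma|}n^{c(\gamma)}$ over the configurations with target in $\Omega$ and
winding angle $\theta$. As $\Omega$ increases to $D$, put
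\begin{equation}\label{eq:limits}
G^*_\theta(x)=\lim\frac{G_{\theta,\Omega}(x)}{C_\Omega(x)}
=\sum_{j\ge0}a_\theta(j)x^j,\qquad
H^*(x)=\lim\frac{H_\Omega(x)}{C_\Omega(x)}=\sum_{j\ge0}h(j)x^j .
\end{equation}
For $n=0$, $a_\theta(j)$ is simply a number of SAWs. For general $n$, the
existence of the limits is among the assumptions of \cite{EGGL12}. We take them
coefficient by coefficient, and they then exist by a standard property of
hard-core gases (see, for example, \cite{SS05}), whose proof we include.

\begin{lemma}\label{lem:ratio}
For finite vertex sets $S\subseteq\Lambda$, let
$R_\Lambda(S)=C_{\Lambda\setminus S}/C_\Lambda$. The coefficient of $x^m$ in
$R_\Lambda(S)$ depends only on $S$ and the part of $\Lambda$ within lattice
distance $m$ of $S$. It is non-negative if $n\le0$.
\end{lemma}

\begin{proof}
We use induction on $m$, the constant term being $1$. Sorting collections of
loops by the loop $L$ through a vertex $v$, if there is one, gives
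\begin{equation}\label{eq:ratio}
R_\Lambda(\{v\})=1-n\sum_{L\ni v}x^{|L|}R_\Lambda(L).
\end{equation}
Each $L$ lies within distance $|L|$ of $v$, and $R_\Lambda(L)$ enters only at
order $m-|L|<m$. This proves both claims at order $m$ for a single vertex. They
follow for any $S$, since deleting its vertices one at a time writes
$R_\Lambda(S)$ as a product of single-vertex ratios.
\end{proof}

Apart from its phase, a walk with vertex set $S$ contributes
$x^{|S|}R_\Omega(S)$ to the relevant quotient in \eqref{eq:limits}. Only finitely
many walks affect the coefficient of $x^j$, so by Lemma~\ref{lem:ratio} this
coefficient is eventually constant.\footnote{The resulting series are the Taylor
series of the pointwise limits used in \cite{EGGL12}. To see this, rewrite
\eqref{eq:ratio} as
$1/R_\Lambda(\{v\})=1+n\sum_{L\ni v}x^{|L|}R_{\Lambda\setminus\{v\}}(L\setminus\{v\})$.
At most $2^k$ loops of length $k$ pass through $v$, so induction on $|\Lambda|$
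gives $|R_\Lambda(S)|\le2^{|S|}$ for complex $|x|\le1/8$. The quotients in
\eqref{eq:limits} are then bounded by $2$ on this disc, and so converge in its
interior to the sums of the limiting series.}
Dividing \eqref{eq:identity} by $C_\Omega$, we obtain the identity of power
series
\begin{equation}\label{eq:infinite}
\sum_\theta\e^{\ii\ts\theta}G^*_\theta(x)=\frac{1-H^*(x)}{1-x/\x}.
\end{equation}

\subsection{Assumptions on the critical exponents}
Nothing has been assumed so far. We now set out the hypotheses of
\cite[Section~3]{EGGL12}, writing $\gamma_2$ and $\gamma_{21}$ for
$\gamma_2(\alpha)$ and $\gamma_{21}(\alpha)$.

The susceptibility for walks ending in the bulk is
$\chi_2=\sum_\theta G^*_\theta$, and the walks ending on the boundary are counted
by $H^*$. In the half-plane the latter have winding angle $\pm\pi$, so reflection
symmetry gives $H^*=\cos(\pi\ts)\chi_{11}$, where $\chi_{11}$ is the usual
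surface susceptibility. Similarly $H^*=\cos(2\pi\ts/3)\chi_{21}$ for
$\alpha=\pi/3$. On the stepped sides of a general wedge several phases occur. In
all cases we follow \cite{EGGL12} in reading the boundary exponent from $H^*$.

The assumption that $\x$ is the critical point means that, for $0\le x<\x$, the
series $\chi_2(x)$ and $H^*(x)$ converge and are the limits of their
finite-domain versions. The existence of the exponents is used in two forms. The
first is that, as $x\uparrow\x$,
\begin{equation}\label{eq:hypx}
\chi_2(x)\sim A(1-x/\x)^{-\gamma_2},\qquad
H^*(x)-d(x)\sim B(1-x/\x)^{-\gamma_{21}},
\end{equation}
where $A,B\neq0$ and $d$ is analytic at $\x$ with $d(\x)=1$. The second is the
corresponding statement for the coefficients of $\chi_2$ and the partial sums of
$H^*$: as $j\to\infty$,
\begin{equation}\label{eq:hypj}
\sum_\theta a_\theta(j)\sim A'\x^{-j}j^{\gamma_2-1},\qquad
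1-\sum_{k\le j}h(k)\x^k\sim B'j^{\gamma_{21}},
\end{equation}
where $A',B'\ne0$. The last relation is a summed form of the usual law for
boundary walks. For instance, in the half-plane $h(k)$ vanishes for even $k$. If
$h(k)\x^k\sim bk^{\gamma_{11}-1}$ for odd $k$, the relation holds with
$B'=-b/(2\gamma_{11})$ when $\gamma_{11}>0$, and also when $\gamma_{11}<0$ and
$H^*(\x)=1$.

Both forms are needed in the original proof. The constant $1$ is part of the
expansion of $H^*$ postulated in \cite[Section~3.2]{EGGL12}. The relations
\eqref{eq:hypj} are what that paper obtains by applying its Lemma~4 to $\chi_2$
and to the right-hand side of \eqref{eq:infinite}. That transfer to coefficients
requires regularity, such as the analytic continuation assumed in singularity
analysis \cite[Chapter~VI]{FS09}. It does not follow from behaviour at real $x$
alone, as $1/(1-x^2)$ shows. For statements at fixed length we therefore take the
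existence of the exponents to mean \eqref{eq:hypj}.

\subsection{Exact and asymptotic winding angle distribution}
\begin{definition}
The winding angle distribution at length $j$ is
$P(\theta,j)=a_\theta(j)/\sum_{\theta'}a_{\theta'}(j)$, whenever the denominator
is non-zero.
\end{definition}

\begin{prop}\label{prop:winding}
For every $n\in[-2,2]$, in the half-plane or any wedge,
\begin{equation}\label{eq:exact}
\sum_\theta\e^{\ii\ts\theta}P(\theta,j)
=\frac{1-\sum_{k\le j}h(k)\x^k}{\x^{j}\sum_\theta a_\theta(j)} .
\end{equation}
If the exponents exist in the sense of \eqref{eq:hypj}, then
\[
\sum_\theta\e^{\ii\ts\theta}P(\theta,j)\sim
\frac{B'}{A'}\,j^{\gamma_{21}(\alpha)-\gamma_2(\alpha)+1}.
\]
In particular, the exponent in the half-plane is $\gamma_{11}-\gamma_1+1$.
\end{prop}

\begin{proof}
The coefficient of $x^j$ in \eqref{eq:infinite} is
\[
\sum_\theta\e^{\ii\ts\theta}a_\theta(j)=\x^{-j}\Bigl(1-\sum_{k\le j}h(k)\x^k\Bigr).
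\]
Divide by $\sum_\theta a_\theta(j)$ to get \eqref{eq:exact}, and substitute
\eqref{eq:hypj}.
\end{proof}

Two half-plane cases illustrate the formula. For the Ising model, $n=1$, we have
$\ts=1/2$ and $H^*=0$. The numerator of \eqref{eq:exact} is then exactly $1$, in
agreement with $\gamma_{11}=0$.

For SAWs the equality $H^*(\x)=1$ is a theorem \cite{BBDDG14,GM20}, so the
numerator is the positive, non-increasing tail $u_j=\sum_{k>j}h(k)\x^k$. For such
a sequence, $\sum_ju_js^j\sim K(1-s)^{-\rho}$ as $s\uparrow1$, with $\rho>0$,
implies $u_j\sim Kj^{\rho-1}/\Gamma(\rho)$ \cite[Section~XIII.5]{F71}. Thus if
\eqref{eq:hypx} holds with $\gamma_{11}>-1$ (the predicted value is $-3/16$), the
second relation in \eqref{eq:hypj} is automatic. By \eqref{eq:exact}, the first
is then \emph{equivalent} to \eqref{eq:main} with a non-zero constant, so it is
necessary as well as sufficient.

\subsection{Exponent inequalities}
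The inequalities need only the first form of the hypothesis.

\begin{prop}\label{prop:ineq}
Let $n\in[-2,2]$. If $\x$ is the critical point and \eqref{eq:hypx} holds, then
$\gamma_2(\alpha)-\gamma_{21}(\alpha)\ge1$. In particular, in the half-plane,
$\gamma_1-\gamma_{11}\ge1$.
\end{prop}

\begin{proof}
Let $0<x<\x$ and $\varepsilon=1-x/\x$. We claim that
\[
|1-H^*(x)|\le\varepsilon\chi_2(x),\qquad \chi_2(x)\ge1 .
\]
For $n\ge0$ all the terms $x^{|\gamma|}n^{c(\gamma)}$ are non-negative, so we
apply the triangle inequality in \eqref{eq:identity}, divide by $C_\Omega$ and
pass to the limit. For $n<0$ all the $a_\theta(j)$ are non-negative by
Lemma~\ref{lem:ratio}, so we apply it in \eqref{eq:infinite}. In both cases the
empty walk gives the second bound. Since $d(x)=1+O(\varepsilon)$, it follows that
\[
|B|\,\varepsilon^{-\gamma_{21}}\sim|H^*(x)-d(x)|
=O\bigl(\varepsilon\chi_2(x)\bigr)=O(\varepsilon^{1-\gamma_2}).
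\]
Letting $\varepsilon\to0$ gives $-\gamma_{21}\ge1-\gamma_2$.
\end{proof}

\section{Conclusion}
The off-critical identity of \cite{EGGL12} is the last-step equation for walks
weighted by their turns. Planarity enters once, through the total turning of a
simple polygon, to show that blocked walks cancel. The coefficients of this
equation give the exact formula \eqref{eq:exact}, from which the winding angle
exponent is read off in the half-plane and in every wedge together.

The same argument gives the exponent inequalities. It supplies the positivity
needed when $n<0$, and it reaches the wedge inequality without using the
conjectured independence of $\gamma_2(\alpha)-\gamma_{21}(\alpha)$ from $\alpha$.
We have not addressed the existence of the exponents, or the values conjectured
for them in \cite[Section~4]{EGGL12}.

\end{document}
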